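\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{tcor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\textup{\textsf{Sample-edge}}}
\newcommand{\FAIL}{\textsc{Fail}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\dft}[1]{\textbf{\textit{#1}}}

\title{Sampling Edges in Graphs of Bounded Arboricity\\ by Reversing a Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Ron and Rosenbaum (ICALP, 2019) proved that in an $n$-vertex graph with average degree $d$ and arboricity at most $\alpha$, an edge can be sampled pointwise $\eps$-close to uniformly using $O\big(\frac{\alpha}{d}\cdot\frac{\log^3 n}{\eps}\big)$ degree and neighbor queries in expectation. We give a short, self-contained proof of this theorem. It uses a random walk whose stopping rule makes every trajectory exactly as likely as its reverse. This symmetry shows both that the walk is short and that it treats all edges almost equally. The proof needs no decomposition into layers and no distinction between vertices of low and high degree. It also yields the better bound $O\big(\frac{\alpha}{d}\log\frac{n}{\eps}\big)$.
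\end{abstract}

\section{Introduction}

Suppose that we want a random edge of a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and an unknown number $m\geq 1$ of edges. We may draw vertices at random, but we can learn about $E$ in only two ways. A \emph{degree query} reveals the degree $d(v)$ of a chosen vertex $v$, and a \emph{neighbor query} reveals the $i$th neighbor of $v$ for a chosen index $i$. We write $d=2m/n$ for the average degree.

Eden, Ron and Rosenbaum~\cite{ERR19} showed that the cost of this task is governed by the ratio between the arboricity of $G$ and $d$. Their main theorem is an upper bound, which they prove by dividing $V$ into logarithmically many layers and following a random walk through them. Here we prove that theorem with a different walk, whose analysis consists of two short applications of one symmetry.

\subsection{Problem definition}

\begin{dfn}
A distribution $q$ on $E$ is \dft{pointwise $\eps$-close to uniform} if $(1-\eps)/m\leq q(e)\leq(1+\eps)/m$ for every $e\in E$.
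\end{dfn}

\begin{dfn}
The \dft{arboricity} of $G$ is the least number of forests into which $E$ can be partitioned.
\end{dfn}

The sampler receives $n$, a parameter $\eps\in(0,1)$, and an integer $\alpha$ that is at least the arboricity of $G$. It is given no estimate of $m$ or $d$. All logarithms are in base $2$.

\subsection{Results}

\begin{thm}\label{thm:main}
There is an algorithm that, given $n$, $\alpha$, $\eps$ and query access to a graph $G$ of arboricity at most $\alpha$, outputs an edge of $G$ whose distribution is pointwise $\eps$-close to uniform. The expected number of degree and neighbor queries it makes is at most
\[
40\cdot\frac{\alpha}{d}\cdot\left\lceil\log\frac{4n}{\eps}\right\rceil .
\]
\end{thm}

Since $\log(4n/\eps)=O(\eps^{-1}\log n)$, this implies the bound $O\big(\frac{\alpha}{d}\cdot\frac{\log^3 n}{\eps}\big)$ of~\cite[Theorem~1]{ERR19}, in the same model and with the same inputs.

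\subsection{Discussion of the results}

\paragraph{Comparison with the lower bounds.}
For $\eps\leq 1/6$, it is also shown in~\cite{ERR19} that $\Omega(\alpha/d)$ queries are needed in general, and that $\Omega(\log n/\log\log n)$ are needed for trees. We neither use nor reprove these bounds. They show that for small constant $\eps$, Theorem~\ref{thm:main} is optimal up to a factor of $O(\log n)$, and up to a factor of $O(\log\log n)$ for trees.

\paragraph{Exact sampling.}
As the dependence on $1/\eps$ is logarithmic, the error can be removed by the correction step that T\v{e}tek~\cite{Tet20} used for general graphs.

\begin{tcor}
Given $n$ and $\alpha$, an exactly uniform edge can be sampled using $O\big(\frac{\alpha}{d}\log n\big)$ queries in expectation.
\end{tcor}
\begin{proof}
Set $\eps=1/n^2$, and let $q$ be the output distribution of the algorithm of Theorem~\ref{thm:main}. With probability $1-\eps$, run that algorithm. Otherwise, read all of $G$ using $n+2m\leq n^2$ queries, compute $q$ from Equations~\eqref{eq:p} and~\eqref{eq:edge} below, and output each edge $e$ with probability $\big(1/m-(1-\eps)q(e)\big)/\eps$. These numbers are nonnegative and sum to $1$, and overall each edge is output with probability $1/m$. The second branch adds at most $1$ to the expected number of queries, and $1\leq 2\alpha/d$ because $m\leq\alpha n$.
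\end{proof}

\subsection{A high-level presentation of the algorithm}

Picture every vertex as having $4\alpha$ exits in addition to its edges. Our walk starts at a uniform vertex, chooses uniformly among the edges and exits of its current vertex, and stops when it takes an exit. Under this rule, a trajectory and its reverse have the same probability. This has two consequences.

First, since the starting vertex is uniform, so is the stopping vertex. At any vertex, taking a particular edge is as likely as taking a particular exit. Hence all edges are crossed the same number of times in expectation.

Second, the walk is short. Orient $G$ so that at most $\alpha$ edges leave each vertex. A step that agrees with the orientation is then unlikely, as such edges are outnumbered four to one by the exits. But every trajectory, or else its equally likely reverse, agrees with the orientation in at least half of its steps. We turn this into an exponential bound on the length.

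Thus almost nothing is lost by looking only at the first $\ell=O(\log(n/\eps))$ steps. The algorithm picks one of these $\ell$ positions at random and returns the edge crossed there, if there is one.

\paragraph{On the relation to~\cite{ERR19}.}
We keep the outline of their algorithm: walk from a random vertex, report the edge at a random position, and retry upon failure. Their walk starts, after a rejection step, at a vertex of degree $O(\alpha\log n/\eps)$, and it is aborted if it reaches such a vertex again. Their analysis constructs a layered partition using the Nash-Williams characterization of arboricity. It then bounds the visiting probabilities from above by induction on time, and from below by induction on the layers, with a loss in every layer. In our proof an exact identity, Equation~\eqref{eq:edge}, replaces both inductions. The only structural fact we use is that a vertex of a rooted forest has at most one parent.

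\subsection{Related work}

For graphs with no arboricity bound, Eden and Rosenbaum~\cite{ER18} gave a sampler that makes $O(n/\sqrt{\eps m})$ queries. T\v{e}tek~\cite{Tet20} and T\v{e}tek and Thorup~\cite{TT22} obtained $O(n\log(1/\eps)/\sqrt m)$ by reanalyzing the walk of~\cite{ERR19} with a degree threshold of order $\sqrt m$. Their analysis is the closest to ours: it expresses the error exactly as the probability that a walk survives, so it contains an analogue of Equation~\eqref{eq:edge}, proved by induction. Eden, Narayanan and T\v{e}tek~\cite{ENT23} sample exactly with $O(n/\sqrt m)$ queries, given an estimate of $m$. All of these arguments need every vertex above the threshold to have a constant fraction of its neighbors below it. For a threshold of order $\alpha$ this fails even in trees. For the different problem of estimating $d$ under an arboricity bound, a short treatment was recently given by Eden and Seshadhri~\cite{ES26}.

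The tools we use are known from other settings. Our walk is a partially absorbing random walk in the sense of Wu et al.~\cite{WLSWC12}. It is also the stretch between two jumps of the walk with uniform restarts of Avrachenkov, Ribeiro and Towsley~\cite{ART10}, and its reversibility is standard. Giving reciprocal weights to the two directions of an edge is a familiar way to bound eigenvalues (see~\cite[Section~8]{HLW06}). Lemma~\ref{lem:short} is a walk-counting counterpart of the spectral bounds of Hayes~\cite{Hay06} for graphs with low out-degree orientations, and of Bonnefont, Gol\'enia and Keller~\cite{BGK15} for sparse graphs. Playing a walk against its reversal also underlies Peyre's proof of the Carne--Varopoulos bound~\cite{Pey08}. What we add is the use of these ideas for edge sampling. The proof does not rely on any cited result.

\subsection{Organization}

Section~\ref{sec:alg} contains the algorithm and the entire proof of Theorem~\ref{thm:main}.

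\section{The Algorithm}\label{sec:alg}

Let $\Gamma(v)$ be the set of neighbors of $v$, and set
\[
\theta=4\alpha,\qquad w(v)=d(v)+\theta,\qquad \ell=\lceil\log(4n/\eps)\rceil .
\]
Each edge $\{u,v\}$ gives rise to two \emph{ordered edges}, $(u,v)$ and $(v,u)$.

\subsection{Orienting graphs of bounded arboricity}

Partition $E$ into at most $\alpha$ forests, root every tree, and direct each edge from child to parent. At most $\alpha$ edges are then directed out of any vertex. For an edge directed from $u$ to $v$, define $c(u,v)=2$ and $c(v,u)=1/2$. For every vertex $u$ we have
\begin{equation}\label{eq:c}
\sum_{v\in\Gamma(u)}\frac{c(u,v)}{w(u)}\;\leq\;\frac{2\alpha+d(u)/2}{4\alpha+d(u)}\;=\;\frac12 .
\end{equation}
These weights appear only in the analysis.

\subsection{Algorithm description}

The algorithm calls the following procedure until it returns an edge.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
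$\se(G,\alpha,\eps)$
\begin{enumerate}
\item Draw $v_0\in V$ uniformly.
\item For $t=0,1,2,\dots$, query $d(v_t)$ and draw $i\in\{1,\dots,d(v_t)+\theta\}$ uniformly. If $i\leq d(v_t)$, let $v_{t+1}$ be the $i$th neighbor of $v_t$. Otherwise, set $K=t$ and stop the walk.
\item Draw $j\in\{0,\dots,\ell-1\}$ uniformly. If $j<K$, \textbf{return} $(v_j,v_{j+1})$. Otherwise, \textbf{return} \FAIL.
\end{enumerate}
\end{minipage}}
\end{center}

From a vertex $u$, the walk moves to each neighbor with probability $1/w(u)$ and stops with probability $\theta/w(u)\geq\theta/(n+\theta)$. In particular, it stops with probability $1$. For any walk $\gamma=(u_0,\dots,u_k)$ in $G$, where $k\geq0$ and vertices may repeat, the probability that $(v_0,\dots,v_K)=\gamma$ is
\begin{equation}\label{eq:p}
p(\gamma)=\frac{\theta}{n}\cdot\frac{1}{w(u_0)\,w(u_1)\cdots w(u_k)} .
\end{equation}
Hence $p(\gamma)=p(\rev\gamma)$, where $\rev\gamma=(u_k,\dots,u_0)$ is the reverse of $\gamma$.

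\begin{lem}\label{lem:short}
For every $k\geq0$, $\Pr[K=k]\leq2^{-k}$.
\end{lem}
\begin{proof}
For a walk $\gamma=(u_0,\dots,u_k)$, let $c(\gamma)=\prod_{i=1}^k c(u_{i-1},u_i)$. Then $c(\rev\gamma)=1/c(\gamma)$, so $c(\gamma)+c(\rev\gamma)\geq2$. Reversal permutes the walks with $k$ steps and preserves $p$. Summing over these walks therefore gives
\[
\Pr[K=k]=\sum_\gamma p(\gamma)\;\leq\;\sum_\gamma p(\gamma)\,\frac{c(\gamma)+c(\rev\gamma)}{2}\;=\;\sum_\gamma p(\gamma)\,c(\gamma).
\]
By Equation~\eqref{eq:p} and since $\theta/w(u_k)\leq1$, the last sum is at most
\[
\frac1n\sum_{u_0\in V}\ \sum_{u_1\in\Gamma(u_0)}\frac{c(u_0,u_1)}{w(u_0)}\ \cdots\sum_{u_k\in\Gamma(u_{k-1})}\frac{c(u_{k-1},u_k)}{w(u_{k-1})}\;\leq\;2^{-k},
\]
where we applied Equation~\eqref{eq:c} to the sums over $u_k,\dots,u_1$ in turn.
\end{proof}

\begin{lem}\label{lem:edge}
A call to \se\ returns any given ordered edge $(u,v)$ with probability between $(1-\eps/2)/(n\theta\ell)$ and $1/(n\theta\ell)$.
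\end{lem}
\begin{proof}
A walk standing at $u$ is $\theta$ times as likely to stop as to move to $v$. So for every $t\geq0$,
\[
\Pr[K>t,\ v_t=u,\ v_{t+1}=v]\;=\;\frac1\theta\Pr[K=t,\ v_t=u]\;=\;\frac1\theta\Pr[K=t,\ v_0=u],
\]
where the second equality holds because $p(\gamma)=p(\rev\gamma)$. Averaging over $t\in\{0,\dots,\ell-1\}$,
\begin{equation}\label{eq:edge}
\Pr[(u,v)\text{ is returned}]=\frac{\Pr[v_0=u,\ K<\ell]}{\theta\ell}.
\end{equation}
The numerator lies between $1/n-\Pr[K\geq\ell]$ and $1/n$, and Lemma~\ref{lem:short} gives $\Pr[K\geq\ell]\leq2^{1-\ell}\leq\eps/(2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make independent calls to \se\ until one returns an ordered edge $(u,v)$, and output $\{u,v\}$. By Lemma~\ref{lem:edge}, the output probabilities of any two edges are within a factor of $1/(1-\eps/2)\leq1+\eps$ of each other. Their average is $1/m$, so all of them lie between $(1-\eps)/m$ and $(1+\eps)/m$.

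By the same lemma, a call succeeds with probability at least $2m(1-\eps/2)/(n\theta\ell)\geq d/(8\alpha\ell)$, so the expected number of calls is at most $8\alpha\ell/d$. A call makes $2K+1$ queries, which by Lemma~\ref{lem:short} is at most $1+2\sum_{k\geq0}k2^{-k}=5$ in expectation. Whether a call is made depends only on the earlier calls, so the expected total number of queries is at most $5\cdot8\alpha\ell/d=40\alpha\ell/d$.
\end{proof}

\end{document}
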